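\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Min}{\operatorname{Min}}

\begin{document}

\title{Crossings and Nestings in the Tree of Set Partitions:\\
A Short Bijective Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\T(\lambda,l)$ consist of the set partitions obtained by placing $l$
new points in front of a partition $\lambda$. Poznanovi\'c and Yan proved
that if a weighted count of crossings and nestings has the same distribution
on $\T(\lambda,l)$ and $\T(\pi,l)$ for $l=0,1$, then it has the same
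distribution for every $l$ and every prescribed number of blocks. They also
proved a version in which crossings and nestings are exchanged. We give a
short bijective proof of both statements, with weights in any abelian group.
The bijection slides the right endpoints of the new arcs, and no induction on
$l$ is needed. The same argument proves Klazar's theorem for matchings.
\end{abstract}

\section{Introduction and Statement of the Theorem}

Klazar \cite{klazar} arranged the perfect matchings in a rooted tree and
discovered that the distribution of crossings and nestings on each level of a
subtree is determined by the root of the subtree and its children.
Poznanovi\'c and Yan \cite{py} found a tree of set partitions with the same
property. Both proofs are inductions on the level, and both strengthen the
statement to an infinite family of identities between multisets in order to
carry out the inductive step. We know of no other proof of either theorem in
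the literature. For the family of all partitions of a given size, Kasraoui
and Zeng \cite{kz} had earlier constructed an involution that exchanges
crossings and nestings, extending one used for matchings by de M\'edicis and
Viennot \cite{dv}.

In this note we prove the theorem of Poznanovi\'c and Yan by adding all the
new points at once. The crossings and nestings between new arcs and old arcs
depend only on which old blocks are extended. Those among the new arcs depend
only on the relative order of their endpoints. We may therefore change the
set of extended blocks while keeping that order, and this gives the required
bijection. Section~2 contains the whole proof. In Section~3 we give a
refinement, an example, and the corresponding proof for matchings. Section~4
records what the argument says about generating functions.

We first fix the terminology. An \emph{arc} is a pair of integers $(i,j)$
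with $i<j$. A \emph{diagram} is a finite set of arcs whose left endpoints are
distinct and whose right endpoints are distinct. Joining the consecutive
elements of each block identifies the partitions of $[n]=\{1,\dots,n\}$ with
the diagrams on $[n]$, and the number of blocks is $n$ minus the number of
arcs. Two arcs $(a,b)$ and $(i,j)$ with $a<i$ are a \emph{crossing} if
$i<b<j$, and a \emph{nesting} if $j<b$. We write $cr(A)$ and $ne(A)$ for the
numbers of crossings and nestings in a diagram or partition $A$. Given
elements $\alpha,\beta$ of an abelian group $G$, put
\[
s_{\alpha,\beta}(A)=cr(A)\,\alpha+ne(A)\,\beta .
\]
For a set $T$ of partitions, $s_{\alpha,\beta}(T)$ is the multiset of values
taken on $T$.

In the \emph{tree of partitions}, the parent of a nonempty partition is found
by deleting its first point and relabeling. If $\lambda$ is a partition of
$[n]$, level $l$ of the subtree rooted at $\lambda$ is thus the set
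$\T(\lambda,l)$ of partitions of $[n+l]$ that induce a copy of $\lambda$ on
their last $n$ points. Those with $m$ blocks form the set $\T(\lambda,l,m)$.

\begin{theorem}[{\cite[Theorem 1.1]{py}}]\label{T:main}
Let $\lambda$ and $\pi$ be partitions, not necessarily of the same size, and
let $\alpha,\beta\in G$.
\begin{enumerate}
\item[(a)] Suppose that
$s_{\alpha,\beta}(\T(\lambda,l))=s_{\alpha,\beta}(\T(\pi,l))$ for $l=0,1$.
Then, for all $l,m\geq 0$,
\[
s_{\alpha,\beta}(\T(\lambda,l,m))=s_{\alpha,\beta}(\T(\pi,l,m)).
\]
\item[(b)] Suppose that
$s_{\alpha,\beta}(\T(\lambda,l))=s_{\beta,\alpha}(\T(\pi,l))$ for $l=0,1$.
Then, for all $l,m\geq 0$,
\[
s_{\alpha,\beta}(\T(\lambda,l,m))=s_{\beta,\alpha}(\T(\pi,l,m)).
\]
\end{enumerate}
\end{theorem}

We close the introduction by comparing our proof with the earlier work.
\begin{enumerate}
\item The proof in \cite[\S 2]{py} attaches a sequence over $G$ to each
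partition, describes the passage to the children by operators
$R_{\alpha,\beta,i}$ and $M$, and follows a family of multisets $f^r_\gamma$
through these operators. We use none of these objects and no recurrence.
Part (a) rests only on the direct count in Lemma~\ref{L:split}.
\item The weights in \eqref{E:weight} and the case $l=1$ of
Lemma~\ref{L:split} come from \cite{py}, and for matchings from
\cite{klazar}. A similar splitting of pairs into three kinds is used in
\cite{cwyz} for fillings of moon polyominoes. Our contribution is to apply
the splitting to a whole level of the tree and to combine it with the sliding
of endpoints.
\item Part (b) needs one more ingredient, the involution of Kasraoui and
Zeng. It is stated as Lemma~\ref{L:swap}, and we include its short proof, so
that no outside result is assumed.
\end{enumerate}

\section{Proof of Theorem~\ref{T:main}}

Let $\lambda$ be a partition of $[n]$ with $k$ blocks, and let
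$\Min(\lambda)$ be the set of its block minima. These are the $k$ points of
$[n]$ at which no arc of $\lambda$ ends. We label the $l$ new points of a
partition in $\T(\lambda,l)$ by $V=\{1-l,\dots,0\}$, so that $\lambda$ keeps
its own labels. Restricting to $[n]$ simply deletes $V$ and the arcs that
start there. Hence the members of $\T(\lambda,l)$ are exactly the unions
$\lambda\cup A$, where
\begin{quote}
$A$ is any diagram with left endpoints in $V$ and right endpoints in
$V\cup\Min(\lambda)$.
\end{quote}
The partition $\lambda\cup A$ has $k+l-|A|$ blocks. Let
$I(A)\subseteq\Min(\lambda)$ be the set of positive right endpoints of $A$.
The \emph{weight} of $b\in\Min(\lambda)$, with respect to $s_{\alpha,\beta}$,
is
\begin{equation}\label{E:weight}
w(b)=\#\{(i,j)\in\lambda: i<b<j\}\,\alpha+\#\{(i,j)\in\lambda: j<b\}\,\beta .
\end{equation}

\begin{lemma}\label{L:split}
For every $\lambda\cup A\in\T(\lambda,l)$,
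\[
s_{\alpha,\beta}(\lambda\cup A)
=s_{\alpha,\beta}(\lambda)+s_{\alpha,\beta}(A)+\sum_{b\in I(A)}w(b).
\]
\end{lemma}

\begin{proof}
The first two terms count the pairs of arcs within $\lambda$ and within $A$.
An arc $(a,b)\in A$ starts before every arc $(i,j)\in\lambda$, so the two
cross when $i<b<j$ and nest when $j<b$. These pairs contribute $w(b)$ in
total if $b>0$, and nothing if $b\leq 0$.
\end{proof}

\begin{lemma}[Kasraoui and Zeng \cite{kz}]\label{L:swap}
There is an involution $\varphi$ on diagrams that preserves the set of left
endpoints and the set of right endpoints, and exchanges $cr$ and $ne$.
\end{lemma}

\begin{proof}
Fix the sets $L$ and $\{j_1<\dots<j_r\}$ of left and right endpoints. Each
diagram with these endpoints is built in exactly one way by joining
$j_1,\dots,j_r$ in turn to an \emph{available} point, meaning a smaller point
of $L$ that has not yet been chosen. Whatever the earlier choices, the number
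of points available to $j_t$ is $h_t=\#\{i\in L: i<j_t\}-(t-1)$. Let $x_t$ of
them lie to the right of the chosen point, and $y_t$ to its left. This
encodes the diagrams bijectively by the sequences of pairs $(x_t,y_t)$ of
nonnegative integers with $x_t+y_t=h_t-1$.

The arcs passing over $j_t$ are those that start at these $x_t+y_t$ points.
The first $x_t$ cross the arc ending at $j_t$, and the other $y_t$ nest over
it. Counting each crossing and nesting at its smaller right endpoint gives
$cr=\sum x_t$ and $ne=\sum y_t$. Let $\varphi$ exchange $x_t$ and $y_t$ for
every $t$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{T:main}}]
Put $s=s_{\alpha,\beta}$. Let $s'=s_{\alpha,\beta}$ in case (a) and
$s'=s_{\beta,\alpha}$ in case (b). Let $w$ be the weights of $\lambda$ with
respect to $s$, and $w'$ the weights of $\pi$ with respect to $s'$.

The hypothesis for $l=0$ says that $s(\lambda)=s'(\pi)$. For $l=1$ the
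diagram $A$ is empty or a single arc $(0,b)$. By Lemma~\ref{L:split}, the
values of $s$ on $\T(\lambda,1)$ are therefore $s(\lambda)$ and
$s(\lambda)+w(b)$ for $b\in\Min(\lambda)$, and likewise for $s'$ and $\pi$.
So the hypothesis for $l=1$ gives a bijection
\[
\sigma:\Min(\lambda)\to\Min(\pi)
\qquad\text{with}\qquad w'(\sigma(b))=w(b)\ \text{ for all } b.
\]
In particular, $\lambda$ and $\pi$ have equally many blocks.

Now let $l$ be arbitrary and $\lambda\cup A\in\T(\lambda,l)$. List the sets
$I(A)$ and $\sigma(I(A))$ in increasing order, as $b_1<\dots<b_r$ and
$c_1<\dots<c_r$. Form $A^\sigma$ from $A$ by sliding the right endpoint $b_t$
to $c_t$ for each $t$. (The point $c_t$ need not be $\sigma(b_t)$.) The
relative order of the endpoints is unchanged, so $A^\sigma$ has as many
crossings and as many nestings as $A$. Set
\[
A'=A^\sigma\ \text{ in case (a)},\qquad
A'=\varphi(A^\sigma)\ \text{ in case (b)}.
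\]
In both cases $s'(A')=s(A)$, $I(A')=\sigma(I(A))$ and $|A'|=|A|$.

The map $\lambda\cup A\mapsto\pi\cup A'$ is a bijection from $\T(\lambda,l)$
to $\T(\pi,l)$, because sliding by $\sigma^{-1}$ undoes sliding by $\sigma$,
and $\varphi$ is an involution that preserves the sets of endpoints. The map
preserves the number of blocks since $|A'|=|A|$. Finally, by
Lemma~\ref{L:split},
\[
s'(\pi\cup A')=s'(\pi)+s'(A')+\sum_{b\in I(A)}w'(\sigma(b))
=s(\lambda)+s(A)+\sum_{b\in I(A)}w(b)=s(\lambda\cup A).\qedhere
\]
\end{proof}

\section{Applications and an Example}

The bijection preserves more than the number of blocks.

\begin{corollary}
Both conclusions of Theorem~\ref{T:main} remain true if we also prescribe
which of the first $l$ points are block minima and which are block maxima.
In part (a) we may further prescribe the partition induced on the first $l$
points.
\end{corollary}

\begin{proof}
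A point is a block minimum when no arc ends there, and a block maximum when
no arc starts there. For points of $V$, neither sliding nor $\varphi$ affects
these properties. Sliding also fixes every arc with both endpoints in $V$.
\end{proof}

\begin{example}
Let $\lambda=\pi=\{\{1,3\},\{2\},\{4\}\}$, $G=\mathbb{Z}$, $\alpha=1$ and
$\beta=0$, so that part (b) compares $cr$ with $ne$. We have
$cr(\lambda)=ne(\lambda)=0$. The block minima $1,2,4$ have weights $0,1,0$
for $cr$ and $0,0,1$ for $ne$, so we can take $\sigma$ to exchange $2$ and
$4$. Thus $cr$ and $ne$ are equidistributed on every $\T(\lambda,l,m)$.

For $l=3$ and $A=\{(-2,0),(0,1),(-1,2)\}$ we obtain
\[
A^\sigma=\{(-2,0),(0,1),(-1,4)\},\qquad A'=\{(-1,0),(-2,1),(0,4)\}.
\]
After relabeling by $[7]$, the partition $\{\{1,3,4,6\},\{2,5\},\{7\}\}$,
which has two crossings, is sent to $\{\{1,4,6\},\{2,3,7\},\{5\}\}$, which
has two nestings.
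\end{example}

The same proof works in Klazar's tree. For a perfect matching $M$ of $[2n]$,
let $\mathcal{K}(M,l)$ be the set of perfect matchings of $[2n+2l]$ whose
last $n$ arcs, in the order of their left endpoints, form a copy of $M$.

\begin{theorem}[{\cite[Theorem 1.1]{klazar}}]
Let $M$ and $N$ be perfect matchings of $[2n]$, let $s=s_{\alpha,\beta}$, and
let $s'$ be $s_{\alpha,\beta}$ or $s_{\beta,\alpha}$. If the equality
$s(\mathcal{K}(M,l))=s'(\mathcal{K}(N,l))$ holds for $l=0,1$, then it holds
for every $l\geq 0$.
\end{theorem}

\begin{proof}
For $i\in[2n]$, call the space immediately after the point $i$ of $M$ its
$i$-th gap. Put $w(i)=u\alpha+v\beta$, where $u$ arcs of $M$ pass over this
gap and $v$ arcs lie to its left. Define $w'$ in the same way from $N$ and
$s'$.

A member of $\mathcal{K}(M,l)$ is specified by the matching $A$ of $[2l]$
formed by its new arcs, together with the numbers $d_1,\dots,d_{2n}$ of new
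points in the gaps; the other new points precede $M$. The only constraint is
that $A$ ends with at least $d_1+\dots+d_{2n}$ consecutive right endpoints.
Counting pairs of arcs as in Lemma~\ref{L:split}, the value of $s$ on this
member is
\[
s(M)+s(A)+\sum_{i=1}^{2n}d_i\,w(i).
\]
As before, levels $0$ and $1$ give $s(M)=s'(N)$ and a permutation $\sigma$ of
$[2n]$ with $w'(\sigma(i))=w(i)$. Place $d_i$ new points in gap $\sigma(i)$
of $N$. Keep $A$ for the first choice of $s'$, and replace it by $\varphi(A)$
for the second. This respects the constraint and is a bijection from
$\mathcal{K}(M,l)$ to $\mathcal{K}(N,l)$ that carries $s$ to $s'$.
\end{proof}

\section{The Generating Function}

Take $G=\mathbb{Z}\oplus\mathbb{Z}$, $\alpha=(1,0)$ and $\beta=(0,1)$. If the
block minima of $\lambda$, from left to right, have weights
$(u_1,v_1),\dots,(u_k,v_k)$, put $z_i=q^{u_i}p^{v_i}$. Let $C_{l,r}(q,p)$ be
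the sum of $q^{cr(A)}p^{ne(A)}$ over the diagrams $A$ on $V\cup[r]$ that have
all their left endpoints in $V$ and satisfy $I(A)=[r]$. This polynomial does
not depend on $\lambda$, and by Lemma~\ref{L:swap} it is symmetric in $q$ and
$p$.

\begin{proposition}
With $e_r$ denoting the $r$-th elementary symmetric polynomial,
\[
\sum_{\mu\in\T(\lambda,l)}q^{cr(\mu)}p^{ne(\mu)}
=q^{cr(\lambda)}p^{ne(\lambda)}\sum_{r=0}^{k}e_r(z_1,\dots,z_k)\,C_{l,r}(q,p).
\]
\end{proposition}

\begin{proof}
Fix an $r$-element set $I\subseteq\Min(\lambda)$. Sliding $I$ onto $[r]$
shows that the diagrams $A$ with $I(A)=I$ have generating polynomial
$C_{l,r}(q,p)$. Apply Lemma~\ref{L:split} and sum over $I$.
\end{proof}

\textsc{Remark.} An expansion of this kind, in terms of $e_r(z_2,\dots,z_k)$
and continued fractions, is derived from a recurrence in \cite[\S 5]{py};
note that $z_1=1$. The proposition explains why sums over $r$-element subsets
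appear there and in the multisets $f^r_\gamma$ of \cite[\S 2]{py}: the subset
records which blocks of $\lambda$ receive new points.

\begin{thebibliography}{9}

\bibitem{cwyz}
W.~Y.~C. Chen, A.~Y.~Z. Wang, C.~H. Yan and A.~F.~Y. Zhao,
Mixed statistics on 01-fillings of moon polyominoes, arXiv:0908.0073.

\bibitem{kz}
A. Kasraoui and J. Zeng,
Distribution of crossings, nestings and alignments of two edges in matchings
and partitions, \emph{Electron. J. Combin.} 13 (2006), \#R33;
arXiv:math/0601081.

\bibitem{klazar}
M. Klazar,
On identities concerning the numbers of crossings and nestings of two edges
in matchings, \emph{SIAM J. Discrete Math.} 20 (2006), 960--976;
arXiv:math/0503012.

\bibitem{dv}
A. de M\'edicis and X.~G. Viennot,
Moments des $q$-polyn\^omes de Laguerre et la bijection de Foata--Zeilberger,
\emph{Adv. in Appl. Math.} 15 (1994), 262--304.

\bibitem{py}
S. Poznanovi\'c (Poznanovik) and C. Yan,
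Crossings and nestings of two edges in set partitions, arXiv:0710.1816.

\end{thebibliography}

\end{document}
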